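\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ct}[1]{\mathcal{#1}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lHom}[1]{{}_{#1}\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cotens}{\mathbin{\square}}

\begin{document}

\title{Hopf Algebroids, Frame Bundles and the Local Triviality of Noncommutative Calculi}
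\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a differential calculus on a noncommutative algebra $A$ regular of dimension $n$ if its algebra of forms is Koszul over $A$ and satisfies Poincar\'e duality in degree $n$. We prove that $n$ is the only local invariant of such a calculus: any two of the same dimension, over any two algebras, are related by an invertible flat bimodule connection which is faithfully flat on both sides. There is a single Hopf algebra $H_n$, a quantum affine group, such that regular curved calculi of dimension $n$ over $A$ correspond bijectively to quantum principal $H_n$-bundles over $A$. The bundle is the frame bundle of the calculus, and on it the forms become an exterior algebra on $n$ central generators. The Hopf algebroid of invertible flat bimodule connections is the gauge Hopf algebroid of this bundle. We show that it is projective over $A\otimes A^{\op}$, that it contains the algebra of differential operators, and that its global dimension exceeds that of $A\otimes A^{\op}$ by at most $n$.
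\end{abstract}
\begin{footnotesize}2020\textit{ Mathematics Subject Classification}: Primary 16T05, 58B32, 16S37; Secondary 16E45, 18M05
\end{footnotesize}

\section{Introduction}
A projective Lie-Rinehart algebra over a commutative algebra $A$ has an enveloping Hopf algebroid, and most uses of this Hopf algebroid rest on Rinehart's theorem that it is projective over $A$ \cite{Rin}. When $A$ is noncommutative, the Lie-Rinehart algebra is replaced by a differential graded algebra $\Omega$ of forms \cite{BM}. Beggs and Brzezi\'nski asked for a Hopf algebroid of differential operators in this setting \cite{BB}, and Ghobadi responded with a Hopf algebroid $\ct{D}\mathfrak{X}$ whose modules are flat bimodule connections \cite{Gh}. It is given by generators and relations which invert several matrices. A presentation of this kind does not tell us whether the result is flat over $A$, or whether it still contains the differential operators from which it was built, and we know of no general theorem of either kind. Constructions with more control assume additional symmetry, such as the action of a triangular Hopf algebra \cite{Han}. Majid's recent survey describes the general situation as unclear \cite{Maj26}.

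A second difficulty is that a noncommutative calculus has no local model. The forms on a manifold are locally an exterior algebra on $n$ generators, and globally they are associated to the frame bundle. Both facts have been turned into axioms. Dimakis and Madore start from a frame of 1-forms which commute with the algebra \cite{DM}, and Majid starts from a quantum principal bundle to which the 1-forms are associated \cite{Maj99}. In either approach the frame is additional data, to be found one example at a time.

We resolve both difficulties for \emph{regular} calculi, those which are Koszul over $A$ and satisfy Poincar\'e duality (Definition \ref{DReg}). Regularity is a condition on the product of forms alone. It holds for Lie-Rinehart algebras of constant rank, for Koszul duals of Koszul Artin-Schelter regular algebras, and for covariant calculi such as Woronowicz's three-dimensional calculus on quantum $SU(2)$. We place no condition on $A$ or on the characteristic, and we allow curvature.

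Our central result is Theorem \ref{TMain}. For two regular calculi $\Omega$ and $\Omega'$ of the same dimension, over algebras $A$ and $A'$, the invertible flat bimodule connections between them are the modules over an algebra $\ct{H}(\Omega,\Omega')$. We prove that this algebra is the direct sum of $A\otimes A'^{\op}$ and a projective module. For $\Omega=\Omega'$ this is a noncommutative counterpart of Rinehart's projectivity theorem. For $\Omega\neq\Omega'$ even the non-vanishing of the algebra has content: it says that the two calculi are locally isomorphic (Corollary \ref{CLocal}). The same argument embeds every flat connection in an invertible flat bimodule connection (Theorem \ref{TEmbed}).

In Section \ref{SHopf} we see that $\ct{H}(\Omega)=\ct{H}(\Omega,\Omega)$ is a Hopf algebroid, identify its $\Ext$ groups and bound its global dimension. In Section \ref{SFrame} we take for $\Omega'$ the exterior algebra on $n$ generators. Then $\ct{H}(\Omega,\Omega')$ is a quantum principal bundle over $A$, the frame bundle of $\Omega$, and its structure Hopf algebra $H_n$ depends on $n$ alone (Theorem \ref{TFrame}). Conversely, every principal $H_n$-bundle is the frame bundle of a unique regular curved calculus (Theorem \ref{TClass}). So regularity is necessary as well as sufficient, and one quantum group classifies all of these noncommutative Lie-Rinehart algebras. Finally, $\ct{H}(\Omega)$ is the gauge Hopf algebroid of the frame bundle (Theorem \ref{TGauge}).

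The closest earlier result concerns graded algebras over a field, without a differential. Raedschelders and Van den Bergh proved that the comodule category of Manin's Hopf algebra \cite{Man} of a Koszul Artin-Schelter regular algebra depends only on the global dimension \cite{RV}. They do this by constructing a quasi-hereditary structure. Bichon had earlier treated bilinear forms by the diamond lemma \cite{Bi03}, and his cogroupoids \cite{Bi14} are the model for our use of two calculi at once. Positselski has developed Koszul duality over a noncommutative base, including a Poincar\'e-Birkhoff-Witt theorem for one-sided differential operators \cite{Pos}, and we borrow his encoding of curved differentials.

Our proof, in Section \ref{SRep}, uses neither normal forms nor highest weight categories. An invertible connection is a differential graded bimodule which is induced from degree zero on both sides. We enlarge a bimodule by pushouts which improve the two sides in turn, much as Hochster builds big Cohen-Macaulay modules by modifications \cite{Ho}. The difficulty is to prevent collapse. We do this with a dual form of Castelnuovo-Mumford regularity, which survives truncation as in \cite{EG} and is preserved on both sides by every pushout.

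Two limits should be stated. Ghobadi's $\ct{D}\mathfrak{X}$ is a quotient of $\ct{H}(\Omega)$, obtained by adding relations which depend on a pivotal structure, and we do not prove that this quotient is flat. Also, $\ct{H}(\Omega)$ is large, as Manin's Hopf algebras are. We do not construct a quotient of classical size.

\section{Preliminaries}
\textbf{Notation.} We work over a field $\kk$, and $\otimes$ means $\otimes_\kk$. The algebras $A$, $A'$, $A''$ are associative, unital and non-zero. We abbreviate finitely generated projective to \emph{fgp}, and write $\Hom_A$ and $\lHom{A}$ for right and left linear maps. Graded modules have finitely many non-zero components, and $N(-b)$ is $N$ with all degrees raised by $b$. For a graded algebra $S$, the ideal of positive degree is $S^+$. Tensor products, opposites and commutators of graded algebras follow the Koszul sign rule.

\subsection{Hopf Algebroids and Principal Bundles}\label{SPrin}
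A left bialgebroid structure on an $A\otimes A^{\op}$-ring is the same as a monoidal structure on its left modules for which the forgetful functor to $A$-bimodules is strict monoidal \cite{Sch98}. The two Galois maps of a bialgebroid are bijective exactly when this functor preserves the two inner homs \cite{Sch00}. In that case we speak of a \emph{Hopf algebroid}. For $A=\kk$ this is a Hopf algebra with bijective antipode.

Let $H$ be a Hopf algebra with bijective antipode. A \emph{principal $H$-bundle} over $A$ is a right $H$-comodule algebra $P$ with coinvariants $A$, which is faithfully flat as a left $A$-module, and for which
\begin{equation}\label{EqCan}
P\otimes_A P\longrightarrow P\otimes H,\qquad p\otimes p'\longmapsto p_{(0)}p'\otimes p_{(1)}
\end{equation}
is bijective. This is the usual notion of a faithfully flat Hopf-Galois extension. We use three standard facts.
\begin{enumerate}[(P1)]
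\item The functor $M\mapsto M\otimes_A P$ is an equivalence from right $A$-modules to right $(P,H)$-Hopf modules, with inverse given by coinvariants \cite[Theorem I]{Schn}. In particular, every colinear $A$-ring map between principal $H$-bundles over $A$ is bijective.
\item For a left $H$-comodule $V$, let $P\cotens V\subseteq P\otimes V$ be the cotensor product. Flatness and (\ref{EqCan}) give $(P\cotens V)\otimes_A P\cong P\otimes V$. By faithful flatness, $P\cotens-$ is therefore an exact strong monoidal functor to $A$-bimodules (compare \cite{Ul}).
\item There is a left bialgebroid $\ct{L}(P)$ over $A$, the \emph{gauge} or Ehresmann-Schauenburg bialgebroid, such that taking coinvariants is a monoidal equivalence from $P$-bimodules in right $H$-comodules to $\ct{L}(P)$-modules \cite{Sch98}.
\end{enumerate}

\subsection{Regular Calculi and Examples}
\begin{defi}
A \emph{calculus} over $A$ is a non-negatively graded algebra $\Omega$ with $\Omega^0=A$, a graded derivation $d$ of degree one, and a \emph{curvature} $h\in\Omega^2$, such that $d^2=[h,-]$ and $dh=0$.
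\end{defi}
A differential graded algebra (DGA) is a calculus with $h=0$. Following \cite{Pos}, we adjoin an element $\theta$ of degree one and form the graded algebra
\[
\wt\Omega=\Omega\oplus\theta\Omega,\qquad [\theta,\alpha]=d\alpha,\qquad \theta^2=h .
\]
It has an odd derivation $\iota(\alpha+\theta\beta)=\beta$, whose kernel and image are both $\Omega$. An \emph{isomorphism} of calculi over $A$ is an isomorphism of the graded algebras $\wt\Omega$ which fixes $A$ and commutes with $\iota$. Thus we may replace $\theta$ by $\theta+a$ with $a\in\Omega^1$, which changes $(d,h)$ to $(d+[a,-],\,h+da+a^2)$.

\begin{defi}\label{DReg}
A graded algebra $\Omega=\bigoplus_{i=0}^n\Omega^i$ with $\Omega^0=A$ is \emph{regular of dimension $n$} if
\begin{enumerate}[(I)]
\item each $\Omega^i$ is fgp as a left and as a right $A$-module;
\item the bimodule $\omega=\Omega^n$ is invertible, and the product induces isomorphisms $\Omega^i\cong\Hom_A(\Omega^{n-i},\omega)$ and $\Omega^i\cong\lHom{A}(\Omega^{n-i},\omega)$ for all $i$;
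\item $\Tor_i^\Omega(A,A)$ is concentrated in internal degree $i$ for all $i$.
\end{enumerate}
A calculus is regular if its underlying graded algebra is.
\end{defi}
Condition (II) is Poincar\'e duality and (III) is the Koszul property, which implies that $\Omega$ is quadratic over $A$. By (I), the groups in (III) are the homology of the reduced bar complex, with terms $(\Omega^+)^{\otimes_A i}$. All three conditions are preserved on passing to the opposite algebra, and on tensoring with an algebra placed in degree zero.

\begin{lemma}\label{LTransport}
Let $\ct{V}$ be the category of finite dimensional modules or comodules over a Hopf algebra with bijective antipode, and let $F$ be an exact strong monoidal functor from $\ct{V}$ to $A$-bimodules. If a graded algebra $\Xi$ in $\ct{V}$ is regular of dimension $n$ with $\Xi^0=\kk$, then $F(\Xi)$ is regular of dimension $n$.
\end{lemma}
\begin{proof}
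The category $\ct{V}$ is rigid and $F$ preserves duals, which gives (I). The object $\Xi^n$ is one dimensional, hence invertible. The product exhibits $(\Xi^n)^{-1}\otimes\Xi^i$ and $\Xi^i\otimes(\Xi^n)^{-1}$ as the two duals of $\Xi^{n-i}$ in vector spaces, and hence in $\ct{V}$. Applying $F$ gives (II). In each internal degree, the bar complex of $F(\Xi)$ is the image of that of $\Xi$, so exactness gives (III).
\end{proof}

\begin{ex}\label{ELR}[Lie-Rinehart Algebras]
Let $A$ be commutative and let $L$ be a Lie-Rinehart algebra which is fgp of constant rank $n$. Its Chevalley-Eilenberg algebra $\bigwedge_A L^\vee$ is regular of dimension $n$, as one checks locally on $A$. This includes the de Rham algebra of a smooth affine variety or of a smooth manifold.
\end{ex}
\begin{ex}[Artin-Schelter Regular Algebras]
For $A=\kk$, the regular algebras are the Koszul Frobenius algebras. These are the Koszul duals of the Koszul Artin-Schelter regular algebras, with no condition on growth \cite{Sm}. Here $\dim_\kk\Omega^1$ may be larger than $n$.
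\end{ex}
\begin{ex}\label{ECov}[Covariant Calculi]
Let $A$ be a Hopf algebra with bijective antipode. A left covariant DGA over $A$ is a smash product $A\otimes\Xi$, where the algebra $\Xi$ of invariant forms is a right $A$-module algebra. The functor $V\mapsto A\otimes V$ satisfies the hypotheses of Lemma \ref{LTransport}, so the calculus is regular whenever $\Xi$ is Koszul and Frobenius. This applies to the group algebra calculi in \cite{Gh}, where $\Xi$ is an exterior algebra, and to the three-dimensional calculus on quantum $SU(2)$ \cite{Wo}, where $\Xi$ is a quantum exterior algebra.
\end{ex}

\subsection{Connections}
Let $(\Omega,d,h)$ and $(\Omega',d',h')$ be calculi over $A$ and $A'$. A \emph{dg bimodule} is a graded $(\Omega,\Omega')$-bimodule with an operator $D$ of degree one which satisfies the graded Leibniz rule on both sides and $D^2x=hx-xh'$.

\begin{defi}
An \emph{invertible connection} between $\Omega$ and $\Omega'$ is a dg bimodule $\bM$, with degree zero part $M$, for which both action maps
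\[
\Omega\otimes_A M\longrightarrow\bM\longleftarrow M\otimes_{A'}\Omega'
\]
are bijective. We denote the category of these by $\ct{F}(\Omega,\Omega')$.
\end{defi}

\begin{rmk}\label{RGh}
Let $\Omega=\Omega'$ be a regular DGA. An invertible connection gives a map $\nabla=D\colon M\to\Omega^1\otimes_A M$ and isomorphisms $\sigma_i\colon M\otimes_A\Omega^i\to\Omega^i\otimes_A M$. Since $\Omega$ is quadratic, a right action on $\Omega\otimes_A M$ is the same as a bimodule map $\sigma_1$ which extends to $\Omega^2$. The right Leibniz rule need only be checked on $A$ and on $\Omega^1$, and then $D^2=0$ need only be checked on $M$. These are precisely the conditions defining a flat bimodule connection in \cite[Section 5]{Gh}. So our objects are the flat bimodule connections for which every $\sigma_i$ is invertible. On a module over $\ct{D}\mathfrak{X}$, both $\sigma_1$ and $\sigma_1^{-1}$ extend to $\Omega^2$, and hence to mutually inverse maps in all degrees. Every such module is therefore an invertible connection.
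\end{rmk}

\section{Algebras Representing Invertible Connections}\label{SRep}
We first study modules over a single regular algebra, and then apply the results to the two sides of a dg bimodule.

\subsection{Coregular Modules}
Let $S$ be a regular graded algebra of dimension $n$, with $S^0=K$ and $S^n=\omega$. Modules are graded left modules unless we say otherwise. An $S$-module $N$ is \emph{induced} if $S\otimes_K N^0\to N$ is bijective. For a $K$-module $T$, define an $S$-module $I(T)$ by
\[
I(T)^j=\lHom{K}(S^{n-j},T),\qquad (sf)(r)=f(rs).
\]
The functor $I$ is exact by (I), and it is right adjoint to $N\mapsto N^n$. By (I) and (II), the map $s\otimes v\mapsto(r\mapsto rs\otimes v)$ is an isomorphism
\begin{equation}\label{EqIndCoind}
S\otimes_K V\cong I(\omega\otimes_K V).
\end{equation}
As $\omega$ is invertible, the induced modules are exactly those isomorphic to some $I(T)$.

Let $B_i=S\otimes_K(S^+)^{\otimes_K i}$ be the reduced bar resolution of $K$. It is a complex of $(S,K)$-bimodules, and $B_i$ is a fgp left $S$-module generated in degrees $\geq i$. For an $S$-module $N$, let $R_w(N)$ be the complex of $S$-linear maps $B_\bullet\to N$ which raise degree by $w$. This is a bounded complex of left $K$-modules, which computes the part of $\Ext_S(K,N)$ of weight $w$. The functor $R_w$ is exact and commutes with direct sums, and
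\[
H^0R_w(N)=\{x\in N^w\mid S^+x=0\}.
\]

\begin{lemma}\label{LExt}
\begin{enumerate}[(a)]
\item The complex $R_w(I(T))$ is acyclic for $w\neq n$, and $R_n(I(T))\simeq T$.
\item Let $V$ be a $K$-module, viewed as an $S$-module concentrated in degree $m$. Then $R_w(V)$ has cohomology only in degree $m-w$. This cohomology is a projective $K$-module if $V$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By adjunction, $R_w(I(T))=\lHom{K}(B_\bullet^{\,n-w},T)$. The complex $B_\bullet^{\,n-w}$ is a projective resolution over $K$ of $K$ if $w=n$, and of zero otherwise.

(b) Suppose that an $S$-module $Z$ has fgp components and is generated by its lowest component $Z^i$. The kernel $Z'$ of $S\otimes_K Z^i\to Z$ has fgp components, lies in degrees $>i$, and satisfies $K\otimes_S Z'=\Tor_1^S(K,Z)$. Starting from $Z=K$, condition (III) shows inductively that $Z'$ is generated in degree $i+1$. So $K$ has a resolution with terms $S\otimes_K U_i$, where $U_i$ is fgp and lies in degree $i$. This gives the first claim.

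Every projective $K$-module is a summand of a sum of copies of $\omega$. For the second claim it therefore suffices to take $V=\omega$, in degree $n$. As a right $S$-module, $K$ likewise has a resolution with terms $U_i'\otimes_K S$. Apply $\Hom_S(-,S)$ to it. By the right-handed versions of (\ref{EqIndCoind}) and (a), we obtain an exact sequence of left $S$-modules
\[
0\to\omega\to S\otimes_K W_0\to S\otimes_K W_1\to\cdots,\qquad W_i=\Hom_K(U_i',K).
\]
Here $W_i$ is a projective left $K$-module in degree $-i$. By (a), this sequence computes $\Ext_S(K,\omega)$, and we find $\Ext^i_S(K,\omega)\cong\omega\otimes_K W_i$, since these modules have different weights for different $i$. They are projective.
\end{proof}

For the rest of this section, $\ct{P}$ denotes \emph{either} the class of projective $K$-modules \emph{or} the class of all $K$-modules. Let $\ct{P}^{\geq a}$ consist of the complexes which are quasi-isomorphic to a bounded complex of modules in $\ct{P}$ vanishing in cohomological degrees $<a$. In either case this class is closed under extensions in the derived category. A module which lies in $\ct{P}^{\geq0}$, when placed in degree zero, belongs to $\ct{P}$.

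\begin{defi}
An $S$-module $N$ is \emph{$m$-coregular} if $R_w(N)\in\ct{P}^{\geq m-w}$ for all $w$.
\end{defi}

\begin{lemma}\label{LCoreg}
\begin{enumerate}[(a)]
\item The $m$-coregular modules are closed under extensions. If $N$ is $m$-coregular, then it is $(m-1)$-coregular, and $N(-b)$ is $(m+b)$-coregular.
\item If $N_1\subseteq N_2$, where $N_1$ is $(m+1)$-coregular and $N_2$ is $m$-coregular, then $N_2/N_1$ is $m$-coregular.
\item If $V\in\ct{P}$ is placed in degree $j$, then $V$ is $j$-coregular and $S\otimes_K V$ is $(n+j)$-coregular.
\item If $N$ is $m$-coregular and $N^j\in\ct{P}$ for $j>m$, then $N/N^{>m}$ is $m$-coregular.
\item If $N$ is $m$-coregular and $N^{>m}=0$, then all components of $N$ lie in $\ct{P}$, and $S^+$ annihilates no non-zero element of degree $<m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the exactness of $R_w$ and from $R_w(N(-b))=R_{w-b}(N)$. In (b), the complex $R_w(N_2/N_1)$ is an extension of $R_w(N_1)[1]$ by $R_w(N_2)$, and both lie in $\ct{P}^{\geq m-w}$. Part (c) is Lemma \ref{LExt} together with (\ref{EqIndCoind}). In (d), the submodule $N^{>m}$ is filtered by its components, so it is $(m+1)$-coregular by (a) and (c), and (b) applies.

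In (e), the complex $R_m(N)$ is the module $N^m$ in degree zero, so $N^m\in\ct{P}$. By (a) and (d), $N/N^m$ is $(m-1)$-coregular, and we continue downwards. The last assertion says that $H^0R_w(N)=0$ for $w<m$, which holds by definition.
\end{proof}

\subsection{Modification of a Bimodule}
Now let $\Omega$ and $\Omega'$ be regular calculi of the same dimension $n$. Put
\[
K=A\otimes A'^{\op},\qquad S_1=\Omega\otimes A'^{\op},\qquad S_2=A\otimes\Omega'^{\op},\qquad \Sigma=\Omega\otimes\Omega'^{\op}.
\]
Both $S_1$ and $S_2$ are regular of dimension $n$, with degree zero part $K$. The algebra $\Sigma$ is a calculus over $K$ with curvature $h\otimes1-1\otimes h'$, and dg bimodules are the same as graded left modules over $\Gamma=\wt\Sigma$.

Let $\ct{A}$ be the category of $\Gamma$-modules concentrated in degrees $0,\dots,n$. Then $\ct{F}(\Omega,\Omega')$ is the full subcategory of objects which are induced over both $S_1$ and $S_2$. We write $\tau N=N/N^{>n}$, which is an exact functor of $N$, and $G_i=\Gamma\otimes_{S_i}-$. We state the next two results for $G_1$. Their mirror images, for $G_2$, have the same proofs.

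\begin{lemma}\label{LShape}
The functor $G_1$ is exact, and every $S_1$-module $X$ is an $S_1$-submodule of $G_1(X)$. Suppose that the components of $X$ lie in $\ct{P}$. Then so do those of $G_1(X)$ and $G_1(X)/X$, and the following hold.
\begin{enumerate}[(a)]
\item If $X$ is $m$-coregular over $S_1$, then $G_1(X)/X$ is $(m+1)$-coregular over $S_1$.
\item If $X$ lies in degrees $\geq0$, then $G_1(X)$ is $n$-coregular over $S_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y=\Sigma\otimes_{S_1}X=X\otimes_{A'}\Omega'$. We have $G_1(X)=Y\oplus\theta Y$. Here $Y$ is a $\Sigma$-submodule, and the quotient is $Y(-1)$ with the action twisted by a sign, hence isomorphic to $Y(-1)$. As an $S_1$-module,
\[
Y=X\oplus\bigoplus_{b\geq1}(X\otimes_{A'}\Omega'^b)(-b),
\]
where $X\otimes_{A'}\Omega'^b$ carries the grading of $X$. By (I), the functor $-\otimes_{A'}\Omega'^b$ on $K$-modules is exact, preserves $\ct{P}$ and commutes with $R_w$. It therefore preserves coregularity over $S_1$. This proves the opening assertions. It also proves (a), because every term of $G_1(X)$ other than $X$ has been shifted by at least one. As an $S_2$-module, $Y=\bigoplus_j S_2\otimes_K X^j$, so (b) follows from Lemma \ref{LCoreg}(a) and (c).
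\end{proof}

We call an object of $\ct{A}$ \emph{admissible} if it is $n$-coregular over both $S_1$ and $S_2$.

\begin{prop}\label{PStep}
For every admissible $N$ there is an exact sequence in $\ct{A}$
\[
0\to N\to N^+\to\tau G_1(C)\to0,
\]
where $C$ is an $S_1$-module in degrees $0,\dots,n-1$ with components in $\ct{P}$, such that
\begin{enumerate}[(a)]
\item $N^+$ is admissible;
\item as a map of $S_1$-modules, $N\to N^+$ factors through an induced module;
\item if $\bM\in\ct{A}$ is induced over $S_1$, then every morphism $N\to\bM$ extends uniquely to $N^+$.
\end{enumerate}
\end{prop}
\begin{proof}
Form the $S_1$-module $J=I(N^n)$. It is induced, and it is $n$-coregular because $N^n\in\ct{P}$ by Lemma \ref{LCoreg}(e). The unit $N\to J$ is bijective in degree $n$. If its kernel were non-zero, the top component of the kernel would have degree $<n$ and be annihilated by $S_1^+$. This contradicts Lemma \ref{LCoreg}(e), so $N\subseteq J$. The quotient $C=J/N$ lies in degrees $0,\dots,n-1$. It is $(n-1)$-coregular by Lemma \ref{LCoreg}(b), and so its components lie in $\ct{P}$ by Lemma \ref{LCoreg}(e).

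Let $Q$ be the pushout of the $\Gamma$-module maps
\[
G_1(J)\longleftarrow G_1(N)\longrightarrow N,
\]
the second being the action, and put $N^+=\tau Q$. The first map is injective with cokernel $G_1(C)$. Since $\tau$ is exact and $\tau N=N$, we obtain the stated sequence.

The $S_1$-linear map $J\to G_1(J)\to N^+$ restricts to the inclusion on $N$, which proves (b). On the quotients by $N$ it induces the injection $C\to\tau G_1(C)$. Hence there is a second exact sequence, of $S_1$-modules,
\[
0\to J\to N^+\to\tau\big(G_1(C)/C\big)\to0 .
\]
By Lemma \ref{LShape}(a) and Lemma \ref{LCoreg}(d), its last term is $n$-coregular over $S_1$. So is $J$, and therefore so is $N^+$. Over $S_2$ we use the first sequence instead. Its last term is $n$-coregular by Lemma \ref{LShape}(b) and Lemma \ref{LCoreg}(d), and its first term is so by hypothesis. This proves (a).

A morphism $N^+\to\bM$ is a morphism $N\to\bM$ together with an $S_1$-linear extension to $J$. In (c) we have $\bM\cong I(\bM^n)$ over $S_1$, so $S_1$-linear maps to $\bM$ correspond bijectively to $K$-linear maps in degree $n$. As $N^n=J^n$, the extension exists and is unique.
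\end{proof}

\begin{prop}\label{PReflect}
Every admissible $N$ embeds in an invertible connection $\widehat N$, and every morphism from $N$ to an invertible connection extends uniquely to $\widehat N$. The quotient $\widehat N/N$ has an exhaustive filtration, indexed by the natural numbers, whose subquotients have the form $\tau G_i(C)$, where $C^n=0$ and the components of $C$ lie in $\ct{P}$.
\end{prop}
\begin{proof}
Apply Proposition \ref{PStep} and its mirror image alternately, and let $\widehat N$ be the union of the resulting chain. By part (b), $\widehat N$ is a filtered colimit of induced $S_1$-modules, and also a filtered colimit of induced $S_2$-modules. Such colimits are induced, so $\widehat N$ is an invertible connection. The remaining assertions follow from part (c) and from the exact sequence.
\end{proof}

\subsection{Projectivity and Local Triviality}
\begin{thm}\label{TMain}
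Let $\Omega$ and $\Omega'$ be regular calculi of the same dimension over $A$ and $A'$. There is an $A\otimes A'^{\op}$-ring $\ct{H}(\Omega,\Omega')$ such that $\bM\mapsto M$ is an equivalence from $\ct{F}(\Omega,\Omega')$ to the category of left $\ct{H}(\Omega,\Omega')$-modules. The map
\[
A\otimes A'^{\op}\longrightarrow\ct{H}(\Omega,\Omega')
\]
is injective, and its cokernel is a projective left $A\otimes A'^{\op}$-module.
\end{thm}
\begin{proof}
Let $\ct{P}$ be the class of projective modules. We have $\Gamma=G_1(S_1)=G_2(S_2)$. So Lemma \ref{LShape}(b), its mirror image and Lemma \ref{LCoreg}(d) show that $\tau\Gamma$ is admissible. Put $\bH=\widehat{\tau\Gamma}$. For every invertible connection $\bM$,
\[
\Hom(\bH,\bM)=\Hom(\tau\Gamma,\bM)=M .
\]
The subcategory $\ct{F}(\Omega,\Omega')\subseteq\ct{A}$ is closed under kernels, cokernels and direct sums, since the functors $S_i\otimes_K-$ preserve these. On it, $\bM\mapsto M$ is exact and faithful and preserves sums. Thus $\bH$ is a compact projective generator, and $\ct{F}(\Omega,\Omega')$ is the category of left modules over $\ct{H}(\Omega,\Omega')=\End(\bH)^{\op}\cong\bH^0$.

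The right action of $K$ on $\tau\Gamma$ gives an algebra map $K\to\ct{H}(\Omega,\Omega')$, which induces the given $K$-module structure on each $M$. This map is the degree zero part of the inclusion $\tau\Gamma\subseteq\bH$. By Proposition \ref{PReflect}, its cokernel has an exhaustive filtration with projective subquotients. The cokernel is the direct sum of these, and so it is projective.
\end{proof}

\begin{cor}\label{CLocal}
Two regular calculi admit a non-zero invertible connection if and only if they have the same dimension. In that case they admit one for which $M$ is a projective generator both as a left $A$-module and as a right $A'$-module.
\end{cor}
\begin{proof}
If $M\neq0$, the top degree of $\bM$ is the dimension of either calculus, because the top forms are invertible. Conversely, take $M=\ct{H}(\Omega,\Omega')$ and note that $K$ is free over $A$ and over $A'^{\op}$.
\end{proof}

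For a DGA, let $\ct{D}_A$ be the algebra of differential operators of \cite[Chapter 6]{BM}. Its modules are the flat left connections.

\begin{thm}\label{TEmbed}
Let $\Omega$ and $\Omega'$ be regular DGAs of the same dimension. Every flat left connection over $\Omega$ is a subconnection of an object of $\ct{F}(\Omega,\Omega')$. In particular, the canonical map $\ct{D}_A\to\ct{H}(\Omega,\Omega')$ is injective.
\end{thm}
\begin{proof}
Let $\ct{P}$ be the class of all modules, and let $E$ be a flat left connection. The dg bimodule $(\Omega\otimes_A E)\otimes\Omega'$ is, over either $S_i$, a sum of induced modules shifted upwards. By Lemma \ref{LCoreg}, its truncation $N$ is admissible. The map $e\mapsto e\otimes1$ embeds $E$ in $N^0\subseteq\widehat N^0$ and commutes with the connections. For the last claim take $E=\ct{D}_A$.
\end{proof}

\begin{rmk}
The differential enters only through the summand $\theta Y$ in Lemma \ref{LShape}. If we replace $\Gamma$ by $\Sigma$, the proof applies to graded algebras without a differential. For $A=A'=\kk$ it then produces a non-zero Hopf-Galois object linking the Manin Hopf algebras of any two Koszul Artin-Schelter regular algebras of the same dimension. By \cite{Bi14}, this recovers the monoidal equivalence of \cite{RV}, though not its quasi-hereditary structure.
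\end{rmk}

\section{Hopf Algebroids for Regular Calculi}\label{SHopf}
All calculi in this section are regular of dimension $n$.

\subsection{Closed Structure}
Invertible connections can be composed. If $\bM\in\ct{F}(\Omega,\Omega')$ and $\bN\in\ct{F}(\Omega',\Omega'')$, then $\bM\otimes_{\Omega'}\bN$ is a dg bimodule, because the two terms involving $h'$ cancel. It lies in $\ct{F}(\Omega,\Omega'')$ and has degree zero part $M\otimes_{A'}N$. The unit for this composition is $\Omega$. We now refer to a connection by its degree zero part. For an $(A,A')$-bimodule $Y$, we write $\Fr(Y)=\ct{H}(\Omega,\Omega')\otimes_K Y$ for the free invertible connection on $Y$, leaving the two calculi to be read from the context.

\begin{prop}\label{PClosed}
Composition with a fixed invertible connection, on either side, has a right adjoint which lifts the inner hom of bimodules. Consequently, for invertible connections $M,N$ and bimodules $Y$ over the appropriate algebras, the canonical maps
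\begin{equation}\label{EqProj}
\Fr(M\otimes_{A'}Y)\to M\otimes_{A'}\Fr(Y),\qquad \Fr(Y\otimes_{A'}N)\to\Fr(Y)\otimes_{A'}N
\end{equation}
are bijective.
\end{prop}
\begin{proof}
Let $\bM\in\ct{F}(\Omega,\Omega')$ and $\bL\in\ct{F}(\Omega,\Omega'')$. Consider the graded space $Z$ of left $\Omega$-linear maps $\bM\to\bL$. With the usual differential it is a dg $(\Omega',\Omega'')$-bimodule, and $\bL\mapsto Z$ is right adjoint to $\bM\otimes_{\Omega'}-$ on dg bimodules. We have to show that $Z$ is an invertible connection.

Since $\bM=\Omega\otimes_A M$ and $\Omega''$ is fgp over $A''$,
\[
Z=\lHom{A}(M,L\otimes_{A''}\Omega'')=\lHom{A}(M,L)\otimes_{A''}\Omega''.
\]
So $Z$ is induced on the right, and $Z^0=\lHom{A}(M,L)$. On the other hand, $\bL\cong I(\bL^n)$ as a left $\Omega$-module, by (\ref{EqIndCoind}). Therefore
\[
Z^j=\lHom{A}(M\otimes_{A'}\Omega'^{\,n-j},\bL^n)=\lHom{A'}\big(\Omega'^{\,n-j},\lHom{A}(M,\bL^n)\big).
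\]
This identifies the left $\Omega'$-module $Z$ with $I(\lHom{A}(M,\bL^n))$, which is induced by (\ref{EqIndCoind}). In degree zero, the unit and counit of the adjunction are the usual ones for bimodules.

The other inner hom is symmetric. The maps (\ref{EqProj}) are obtained by passing to left adjoints in the isomorphisms which say that the forgetful functors preserve inner homs.
\end{proof}

\begin{thm}\label{THopf}
For a regular calculus $\Omega$ over $A$, the algebra $\ct{H}(\Omega)=\ct{H}(\Omega,\Omega)$ is a Hopf algebroid over $A$. It is a projective generator as a left $A\otimes A^{\op}$-module.
\end{thm}
\begin{proof}
Combine Proposition \ref{PClosed}, the criteria recalled in Section \ref{SPrin}, and Theorem \ref{TMain}.
\end{proof}

When $\Omega$ is a DGA with the pivotal data required in \cite{Gh}, Remark \ref{RGh} gives a map $\ct{H}(\Omega)\to\ct{D}\mathfrak{X}$. It is surjective, since the generators of $\ct{D}\mathfrak{X}$ over $A\otimes A^{\op}$ are the matrix coefficients of $\nabla$, $\sigma_1^{\pm1}$ and $\sigma_2^{\pm1}$.

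\subsection{Homological Dimension}
\begin{thm}\label{TDim}
Write $\ct{H}=\ct{H}(\Omega,\Omega')$. For invertible connections $\bM$ and $\bN$, we have $\Ext^*_{\ct{H}}(M,N)\cong\Ext^*_{\ct{A}}(\bM,\bN)$. Moreover, the left global dimensions satisfy
\[
\mathrm{gl.dim}\,\ct{H}\leq n+\mathrm{gl.dim}(A\otimes A'^{\op}).
\]
\end{thm}
\begin{proof}
Let $\ct{A}_i$ be the category of $S_i$-modules in degrees $0,\dots,n$. The functor $\tau G_i$ and restriction form an adjoint pair of exact functors between $\ct{A}_i$ and $\ct{A}$. So do $(-)^n$ and $I$, between $\ct{A}_i$ and $K$-modules. Hence, if $C\in\ct{A}_i$ has $C^n=0$, then
\[
\Ext^*_{\ct{A}}(\tau G_i(C),\bN)=\Ext^*_{\ct{A}_i}(C,I(\bN^n))=\Ext^*_K(C^n,\bN^n)=0 .
\]
By Proposition \ref{PReflect}, $\bH/\tau\Gamma$ is the union of a chain of objects $Q_r$ with $\Ext^*_{\ct{A}}(Q_r,\bN)=0$. The union is the cokernel of an injective endomorphism of $\bigoplus_r Q_r$, so it has the same property. As $\tau\Gamma$ is projective in $\ct{A}$, we get $\Ext^{>0}_{\ct{A}}(\bH,\bN)=0$. A free $\ct{H}$-resolution of $M$ therefore computes both sides of the first assertion.

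For the second, apply $\tau$ to the reduced bar resolution $\Gamma\otimes_K(\Gamma^+)^{\otimes_K i}\otimes_K\bM$. The result is a resolution of $\bM$ in $\ct{A}$ whose terms vanish for $i>n$. Each term has the form $\tau(\Gamma\otimes_K V)$ for a non-negatively graded $K$-module $V$. The functor $\tau(\Gamma\otimes_K-)$ is exact and preserves projectives, so each term has projective dimension at most $\mathrm{gl.dim}\,K$.
\end{proof}

\section{Frame Bundles}\label{SFrame}
Let $\Lambda$ be the exterior algebra over $\kk$ on $e_1,\dots,e_n$, with zero differential and zero curvature. Then $\wt\Lambda$ is the exterior algebra on $\theta,e_1,\dots,e_n$. For a regular calculus $\Omega$ of dimension $n$ over $A$, put
\[
H_n=\ct{H}(\Lambda,\Lambda),\qquad P(\Omega)=\ct{H}(\Omega,\Lambda).
\]
By Theorems \ref{THopf} and \ref{TDim}, $H_n$ is a Hopf algebra with bijective antipode and global dimension at most $n$.

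\subsection{Coframes}
\begin{defi}
A \emph{coframe} of $\Omega$ over an $A$-ring $R$ is a map of graded algebras $\kappa\colon\wt\Omega\to R\otimes\wt\Lambda$ which extends $A\to R$, commutes with $\iota$, and induces a bijection
\[
\Omega\otimes_A R\to R\otimes\Lambda,\qquad \alpha\otimes r\mapsto\kappa(\alpha)r .
\]
\end{defi}
Commuting with $\iota$ means that $\kappa(\Omega)\subseteq R\otimes\Lambda$ and that $\kappa(\theta)=\vartheta+1\otimes\theta$ for some $\vartheta=\sum_i x_i\otimes e_i$. The relations of $\wt\Omega$ become
\begin{equation}\label{EqCoframe}
\kappa(d\alpha)=[\vartheta,\kappa(\alpha)],\qquad \vartheta^2=\kappa(h).
\end{equation}
For a DGA, then, a coframe identifies $\Omega\otimes_A R$ with an exterior algebra on central 1-forms $e_i$, in such a way that $da=\sum_i[x_i,a]\,e_i$ for commuting elements $x_1,\dots,x_n$ of $R$.

\begin{lemma}\label{LCoframe}
The $A$-ring $P(\Omega)$ carries a universal coframe $\kappa$: the $A$-ring maps $P(\Omega)\to R$ correspond bijectively to the coframes over $R$.
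\end{lemma}
\begin{proof}
An object of $\ct{F}(\Omega,\Lambda)$ has the form $M\otimes\Lambda$. The left action of $\Omega$ and the operator $D$ are right $\Lambda$-linear. So they are given by an algebra map $\kappa_M\colon\Omega\to\End_\kk(M)\otimes\Lambda$ and an element $\vartheta_M\in\End_\kk(M)\otimes\Lambda^1$. The axioms say that (\ref{EqCoframe}) holds and that $\Omega\otimes_A M\to M\otimes\Lambda$ is bijective. These data are natural in $M$, so their coefficients are elements of $P(\Omega)$. They form a coframe over $P(\Omega)$, which any $A$-ring map carries to a coframe over $R$.

Conversely, a coframe over $R$ makes $R\otimes\Lambda$ an invertible connection, on which the right multiplications by $R$ are endomorphisms. Thus $R$ is a $(P(\Omega),R)$-bimodule, and this is the same as a map $P(\Omega)\to R$. The two constructions are mutually inverse.
\end{proof}

Let $\lambda\colon\wt\Lambda\to H_n\otimes\wt\Lambda$ be the universal coframe of $\Lambda$. Composition of connections corresponds to composition of coframes. Indeed, on $(M\otimes\Lambda)\otimes_\Lambda(N\otimes\Lambda)=M\otimes N\otimes\Lambda$, the algebra $\Omega$ acts through $(\id\otimes\kappa_N)\kappa_M$, and $D$ is $(\id\otimes\kappa_N)(\vartheta_M)+\vartheta_N$. It follows that the coproduct of $H_n$ classifies $(\id\otimes\lambda)\lambda$, so that $\wt\Lambda$ is a left $H_n$-comodule algebra. It also follows that $P(\Omega)$ acts on $M\otimes N$ through the $A$-ring map $\rho\colon P(\Omega)\to P(\Omega)\otimes H_n$ determined by
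\begin{equation}\label{EqRho}
(\rho\otimes\id)\kappa=(\id\otimes\lambda)\kappa .
\end{equation}
By the universal property, $\rho$ is a right coaction.

\begin{thm}\label{TFrame}
For every regular calculus $\Omega$ of dimension $n$ over $A$, the algebra $P(\Omega)$ is a principal $H_n$-bundle over $A$. The universal coframe gives isomorphisms of graded algebras
\[
\wt\Omega\cong P(\Omega)\cotens\wt\Lambda,\qquad \Omega\cong P(\Omega)\cotens\Lambda .
\]
\end{thm}
\begin{proof}
Write $P=P(\Omega)$. By Theorem \ref{TMain}, $P$ is a projective left $A$-module, and there is a left $A$-linear map $\epsilon\colon P\to A$ with $\epsilon(1)=1$. In particular $P$ is faithfully flat. The first map in (\ref{EqProj}), for $M=P$ and $Y=\kk$, is the map (\ref{EqCan}), which is therefore bijective. If $p$ is coinvariant, then $p\otimes1$ and $1\otimes p$ have the same image under (\ref{EqCan}), so they are equal. Applying $\id\otimes\epsilon$ gives $p=\epsilon(p)\in A$. Thus $P$ is a principal bundle.

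Equation (\ref{EqRho}) says that $\kappa$ lands in $P\cotens\wt\Lambda$. By (P2) and the definition of a coframe, $\Omega\to P\cotens\Lambda$ becomes bijective after applying $-\otimes_A P$. So it is bijective. The statement for $\wt\Omega$ follows from the exact sequences $0\to\Omega\to\wt\Omega\to\Omega(-1)\to0$ and $0\to\Lambda\to\wt\Lambda\to\Lambda(-1)\to0$ defined by $\iota$.
\end{proof}

We call $P(\Omega)$ the \emph{frame bundle} of $\Omega$.

\subsection{Classification and the Gauge Hopf Algebroid}
\begin{thm}\label{TClass}
For every algebra $A$, the assignment $\Omega\mapsto P(\Omega)$ is a bijection from isomorphism classes of regular calculi of dimension $n$ over $A$ to isomorphism classes of principal $H_n$-bundles over $A$. Its inverse sends $P$ to the calculus with $\wt\Omega=P\cotens\wt\Lambda$.
\end{thm}
\begin{proof}
By Lemma \ref{LCoframe} and (\ref{EqRho}), the bundle $P(\Omega)$ depends only on the pair $(\wt\Omega,\iota)$. By Theorem \ref{TFrame}, it determines this pair. It remains to show that every principal bundle $P$ arises in this way.

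Put $\Omega=P\cotens\Lambda$, which is a regular graded algebra of dimension $n$ by (P2) and Lemma \ref{LTransport}. The derivation $\iota$ of $\wt\Lambda$ is colinear, so it induces an odd derivation of $P\cotens\wt\Lambda$. By exactness, the kernel and image of this derivation are both $\Omega$. Choose $\theta$ of degree one with $\iota\theta=1$. Then $\iota(\theta\beta)=\beta$ for $\beta\in\Omega$, and hence $P\cotens\wt\Lambda=\Omega\oplus\theta\Omega$. The elements $[\theta,\alpha]$, for $\alpha\in\Omega$, and $\theta^2$ are killed by $\iota$. So $d=[\theta,-]$ and $h=\theta^2$ make $\Omega$ a calculus with $\wt\Omega=P\cotens\wt\Lambda$.

By (P2), the inclusion $\wt\Omega\subseteq P\otimes\wt\Lambda$ is a coframe over $P$. It is classified by an $A$-ring map $f\colon P(\Omega)\to P$. The two maps $(f\otimes\id)\rho$ and $\rho_P f$, where $\rho_P$ is the coaction of $P$, classify the same coframe over $P\otimes H_n$, by (\ref{EqRho}) and the definition of the cotensor product. So $f$ is colinear, and it is bijective by (P1).
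\end{proof}

\begin{thm}\label{TGauge}
The Hopf algebroid $\ct{H}(\Omega)$ is isomorphic to the gauge bialgebroid $\ct{L}(P(\Omega))$.
\end{thm}
\begin{proof}
Write $P=P(\Omega)$. For $M\in\ct{F}(\Omega,\Omega)$, composition makes $\Phi(M)=M\otimes_A P$ a left $P$-module. Right multiplications by $P$ and the map $\rho\colon P\to P\otimes H_n$ are morphisms in $\ct{F}(\Omega,\Lambda)$. Therefore $\Phi(M)$ is a $P$-bimodule in $H_n$-comodules, and its coinvariants are $M$ by (P1).

Composition with $M$ preserves colimits, so $\Phi(M)\otimes_P N\cong M\otimes_A N$ as left $P$-modules, for every left $P$-module $N$. Hence $\Phi$ is strong monoidal, compatibly with the functors to $A$-bimodules. By (P3), it is restriction along a map of bialgebroids $\ct{L}(P)\to\ct{H}(\Omega)$. This map is bijective if $\Phi$ preserves free objects.

The left adjoint of the coinvariants functor sends an $A$-bimodule $Y$ to $P\otimes_A Y\otimes_A P$, with the codiagonal coaction. The comparison map
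\[
P\otimes_A Y\otimes_A P\longrightarrow\Phi(\Fr(Y))=\Fr(Y)\otimes_A P
\]
is the second map in (\ref{EqProj}) for $N=P$, and so it is bijective.
\end{proof}

\subsection{Examples}
\begin{ex}[The Structure Hopf Algebra]
Write $\lambda(e_j)=\sum_i t_{ji}\otimes e_i$ and $\lambda(\theta)=\sum_i t_{0i}\otimes e_i+1\otimes\theta$. By Lemma \ref{LCoframe}, $H_n$ is obtained from the algebra with generators $t_{ji}$, for $0\leq j\leq n$ and $1\leq i\leq n$, and relations
\[
[t_{ji},t_{jk}]=0,\qquad [t_{ji},t_{lk}]=[t_{jk},t_{li}],
\]
by universally inverting the matrices of $\lambda$ on $\Lambda^1,\dots,\Lambda^n$. The relations are those of an $(n+1)\times n$ Manin matrix. The largest commutative quotient of $H_n$ is the coordinate ring of the affine group $GL_n\ltimes\kk^n$.
\end{ex}

\begin{ex}[Dimension One]
Here $H_1=\kk\langle g^{\pm1},x\rangle$, with $\Delta g=g\otimes g$ and $\Delta x=x\otimes g+1\otimes x$. Conditions (I) to (III) hold for any invertible bimodule $\Omega^1$ if we put $\Omega^2=0$. For a derivation $\partial$ of $A$, take $\Omega^1=A$ and $d=\partial$. The frame bundle is then generated over $A$ by $g^{\pm1}$ and $x$, subject to $[g,a]=0$ and $[x,a]=\partial(a)g$.
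\end{ex}

\begin{ex}[Quantum $SU(2)$]
The three-dimensional calculus of Example \ref{ECov} has 1-forms which do not commute with functions, and its invariant forms do not anticommute. By Theorem \ref{TFrame}, it nevertheless acquires a frame of three central anticommuting 1-forms over a faithfully flat extension. By Corollary \ref{CLocal}, it is locally isomorphic to the de Rham algebra of affine 3-space.
\end{ex}

\subsection{Lie-Rinehart Algebras and Lie's Third Theorem}
Let $\Omega$ be the Chevalley-Eilenberg algebra of a Lie-Rinehart algebra $L$, as in Example \ref{ELR}. Then $\ct{D}_A$ is the enveloping algebra of $L$ \cite[Section 5.3]{Gh}. A flat connection $E$ gives an invertible connection $\Omega\otimes_A E$, with the graded symmetric right action. The resulting map $\ct{H}(\Omega)\to\ct{D}_A$ is a retraction of the inclusion in Theorem \ref{TEmbed}.

Suppose further that $A=\kk$ has characteristic zero, so that $L$ is a Lie algebra of dimension $n$. The Maurer-Cartan form of its formal group, written in coordinates $y_1,\dots,y_n$, defines a coframe over $\End_\kk(\kk[[y_1,\dots,y_n]])$, with $x_i=\partial/\partial y_i$. The first equation in (\ref{EqCoframe}) is then the Maurer-Cartan equation. The existence of this coframe is the formal version of Lie's third theorem, and it shows that $P(\Omega)\neq0$. Theorem \ref{TFrame} extends this conclusion to every regular calculus, over any base algebra and in any characteristic, where there is no group from which to obtain the frame.

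\end{document}
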